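\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\delbar}{\overline{\nabla}}

\begin{document}

\title[Non-uniqueness for the dual $L_p$-Minkowski problem]
{An elementary proof of non-uniqueness for the dual $L_p$-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof, by shooting, of the non-uniqueness theorem of Li, Liu
and Lu for the dual $L_p$-Minkowski problem. It yields a smooth positive
density with two smooth even solutions whenever $p<0$ and $q-p>1$.
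\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $p,q\in\R$. Given a positive function $f$ on the unit sphere
$\uS$, we study the equation
\begin{equation}\label{eq:main}
  H^{1-p}\,|\delbar H|^{q-n}\det(\nabla^2H+HI)=f \quad\text{on } \uS .
\end{equation}
The unknown $H$ is the support function of a convex body in $\R^n$. We write
$\nabla$ for covariant differentiation on the sphere, $I$ for the identity
matrix, and $\delbar H(x)=\nabla H(x)+H(x)x$.

This is the smooth case of the \emph{dual $L_p$-Minkowski problem} of Lutwak,
Yang and Zhang \cite{LYZ}. It contains the $L_p$-Minkowski problem \cite{Lut}
as the case $q=n$, and the dual Minkowski problem \cite{HLYZ} as the case
$p=0$. Solutions are unique if $q<p$ \cite{HZ}, but need not be if $q>p$. For
$q=n$ and $-n<p<0$, examples were given by Jian, Lu and Wang \cite{JLW}, and
later by Milman \cite{Mil} through a spectral criterion; for $q=n$ and more
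negative $p$, see \cite{HLW,LL}. Non-constant solutions for $f\equiv1$ were
found in \cite{CCL} for a range of indices with $q>p+2n$. Xiong and Yang
\cite{XY} recently treated $p=0$, $q>n$.

For $p<0<q$, Li, Liu and Lu \cite[Theorem 1.1]{LLL} constructed a function
$f\in C^\infty(\uS)$ for which \eqref{eq:main} has two solutions, in the
following two cases.
\begin{enumerate}
\item $0<q\leq1$ and $p<q-1$. Here $f$ is positive.
\item $q>1$ and $p<0$. Here $f$ is positive almost everywhere, and it is
  positive everywhere under the further condition
  $1+\frac np<\frac1p+\frac1q<\frac nq-1$.
\end{enumerate}
In both cases $p<0$ and $q-p>1$. Our purpose is to give an elementary proof
that needs only these two inequalities.

\begin{definition}
A function on $\uS$ is called \emph{symmetric} if it depends only on $|x_n|$,
that is, if it is even and rotationally symmetric about the $x_n$-axis.
\end{definition}

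\begin{theorem}\label{thm:main}
Let $p<0$ and $q-p>1$. There is a positive symmetric function
$f\in C^\infty(\uS)$ for which equation \eqref{eq:main} has two different
solutions. Both are positive, symmetric and smooth, and satisfy
$\nabla^2H+HI>0$.
\end{theorem}

Theorem \ref{thm:main} contains both cases of \cite[Theorem 1.1]{LLL}. It also
shows that $f$ can be taken positive in case (2) without the further condition,
and it allows $q\leq0$. For $q=n$ it gives one construction for all negative
exponents.

\begin{corollary}
For every $p<0$, the equation $\det(\nabla^2H+HI)=fH^{p-1}$ on $\uS$ has two
smooth symmetric solutions for some smooth positive symmetric $f$.
\end{corollary}

In \cite{LLL}, one solution is a linear image of a solution to a classical
Minkowski problem, and the other comes from a variational existence theorem.
They are told apart by estimating their dual volumes. We use none of these
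steps; in particular, we neither use nor reprove that existence theorem
\cite[Theorem 1.2]{LLL}. Our tools are the contraction principle, continuous
dependence for ordinary differential equations, and the connectedness of an
interval.

The idea is seen on the truncated double cones
\begin{equation}\label{eq:cones}
  \bigl\{(y',y_n)\in\R^n : |y_n|\leq1,\ |y'|+|y_n|\leq1+\tan\alpha\bigr\},
  \qquad 0<\alpha<\tfrac\pi2 .
\end{equation}
Up to a factor, the $L_p$ dual curvature measure of such a body is determined
by one number $M(\alpha)$, the mass of the lateral surface divided by the mass
of the two flat faces. This ratio tends to infinity at both ends of
$(0,\frac\pi2)$, so it takes some value twice. We write \eqref{eq:main} as a
system of ordinary differential equations with a parameter $\epsilon$, in such
a way that $\epsilon=0$ gives dilates of the cones and $\epsilon>0$ gives
smooth bodies. Both solutions then persist for small $\epsilon$.

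Some of the ingredients are borrowed. That a very flat body of revolution
should be one of the two solutions is the idea of \cite{JLW,LLL}. Bodies with
flat faces serve as test cases for uniqueness in \cite{Sta,KM,Mil,XY}. The
shooting argument is classical, see \cite{HM}. The change of parameter that
makes the limit $\epsilon\to0$ regular is the graph completion device of
impulsive control theory, see \cite{BR}.

In \S\ref{s2} we reduce \eqref{eq:main} to a first order system. In
\S\ref{s3} we obtain solutions by shooting from the pole. In \S\ref{s4} we
integrate the system at $\epsilon=0$ and prove Theorem \ref{thm:main}.

\section{Preliminaries}\label{s2}

Throughout, $\sigma:=q-p$. Recall that a positive $H\in C^\infty(\uS)$ with
$\nabla^2H+HI>0$ is the support function of a convex body containing the origin
in its interior \cite[\S2.5]{Sch}.

Write $x=(x',x_n)$ and $\theta=\arccos x_n$. We identify a rotationally
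symmetric function on $\uS$ with the corresponding function of $\theta$. If the
latter is even and real-analytic near $\theta=0$, then it is an analytic
function of $\theta^2=\arcsin^2|x'|$, and hence is smooth near the pole
$e_n=(0,\dots,0,1)$.

\begin{lemma}\label{lem:ode}
Let $f(\theta)$ be smooth and positive on a subinterval of $(0,\pi)$. Suppose
that $h(\theta)$ and $\varphi(\theta)$ satisfy there
\begin{equation}\label{eq:region}
  h>0,\qquad 0<\varphi<\pi,\qquad |\varphi-\theta|<\tfrac\pi2,
\end{equation}
and
\begin{equation}\label{eq:ode}
  h'=h\tan(\varphi-\theta),\qquad
  \varphi'\sin^{n-2}\varphi
  =f\,h^{-\sigma}\cos^q(\varphi-\theta)\sin^{n-2}\theta .
\end{equation}
Then $H(x)=h(\theta)$ satisfies \eqref{eq:main} and $\nabla^2H+HI>0$ on the
corresponding zone of $\uS$.
\end{lemma}

\begin{proof}
Put $\gamma=\varphi-\theta$. By the first equation,
$|\delbar H|=(h^2+h'^2)^{1/2}=h/\cos\gamma$. The eigenvalues of $\nabla^2H+HI$
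are
\begin{equation*}
  h''+h=\frac{h\varphi'}{\cos^2\gamma}
  \qquad\text{and}\qquad
  h+h'\cot\theta=\frac{h\sin\varphi}{\cos\gamma\,\sin\theta},
\end{equation*}
with multiplicities $1$ and $n-2$. They are positive because $\varphi'>0$. The
left side of \eqref{eq:main} is therefore
$h^\sigma\varphi'(\cos\gamma)^{-q}(\sin\varphi/\sin\theta)^{n-2}$, which equals
$f$ by the second equation.
\end{proof}

Geometrically, $\varphi$ is the angle between $e_n$ and the boundary point
$\delbar H(x)$. For a symmetric body, $\varphi$ and $\theta$ reach $\frac\pi2$
together.

\section{The existence of solutions}\label{s3}

In this section we fix a compact interval $A\subset(0,\infty)$ and two smooth
functions $\Theta(t)$ and $b(t)$ on $[0,\frac\pi2]$ such that
\begin{itemize}
\item $\Theta$ is non-decreasing, $\Theta=0$ near $0$, and $\Theta(t)=t$ near
  $\frac\pi2$;
\item $b\geq0$, $b$ is a positive constant near $0$, and $b=0$ near
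  $\frac\pi2$.
\end{itemize}
A dot will denote $\mathrm{d}/\mathrm{d}t$. For $0\leq\epsilon\leq1$, let
\begin{equation*}
  \theta_\epsilon(t):=(1-\epsilon)\Theta(t)+\epsilon t .
\end{equation*}
If $\epsilon>0$, then $\theta_\epsilon$ is a diffeomorphism of $[0,\frac\pi2]$,
and we define $f_\epsilon$ by
\begin{equation*}
  f_\epsilon(\theta_\epsilon(t))
  :=\frac{(b(t)+\epsilon)\sin^{n-2}t}
         {\dot\theta_\epsilon(t)\sin^{n-2}\theta_\epsilon(t)},
  \qquad f_\epsilon(\pi-\theta):=f_\epsilon(\theta).
\end{equation*}
Near $\theta=0$ this is a positive multiple of the even analytic function
$(\sin(\theta/\epsilon)/\sin\theta)^{n-2}$. Near $\theta=\frac\pi2$ it is the
constant $\epsilon$. So $f_\epsilon$ is a smooth positive symmetric function on
$\uS$.

With $f=f_\epsilon$ and $\theta=\theta_\epsilon(t)$, the system \eqref{eq:ode}
becomes
\begin{equation}\label{eq:sys}
  \begin{aligned}
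    \dot h&=h\tan(\varphi-\theta_\epsilon)\,\dot\theta_\epsilon,\\
    \dot\varphi\,\sin^{n-2}\varphi
    &=(b+\epsilon)\,h^{-\sigma}\cos^q(\varphi-\theta_\epsilon)\sin^{n-2}t .
  \end{aligned}
\end{equation}
The point is that \eqref{eq:sys}, unlike $f_\epsilon$, is smooth in $\epsilon$
up to and including $\epsilon=0$. We always consider it in the region
\eqref{eq:region}, with $\theta=\theta_\epsilon(t)$, where it is a regular
system. The initial value $\varphi=0$ lies on the boundary of this region, and
is handled by the next lemma.

\begin{lemma}\label{lem:pole}
There is $\delta>0$ such that, for each $(a,\epsilon)\in A\times[0,1]$, the
system \eqref{eq:sys} has a solution on $(0,\delta]$ with the following
properties. The functions $h$ and $\varphi$ extend analytically to
$[-\delta,\delta]$, with $h$ even, $\varphi$ odd and $h(0)=a$. They depend
continuously on $(a,\epsilon)$, uniformly on $[0,\delta]$.
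\end{lemma}

We postpone the proof to the end of the section. Continue this solution as far
as possible in $t\leq\frac\pi2$, and call the result the \emph{trajectory} of
$(a,\epsilon)$. Along a trajectory, $\varphi$ is non-decreasing.

\begin{definition}
The pair $(a,\epsilon)$ \emph{undershoots} if its trajectory exists up to
$t=\frac\pi2$ and $\varphi(\frac\pi2)<\frac\pi2$. It \emph{overshoots} if
$\varphi>\frac\pi2$ somewhere on its trajectory.
\end{definition}

\begin{lemma}\label{lem:shoot}
Let $a',a''\in A$. Suppose that $(a',0)$ undershoots and $(a'',0)$ overshoots.
Then, for all small $\epsilon>0$, equation \eqref{eq:main} with $f=f_\epsilon$
has a smooth positive symmetric solution $H$ such that $\nabla^2H+HI>0$ and
$H(e_n)$ lies strictly between $a'$ and $a''$.
\end{lemma}

\begin{proof}
The undershooting pairs and the overshooting pairs form disjoint sets. Both are
open in $A\times[0,1]$, by Lemma \ref{lem:pole} and continuous dependence for
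\eqref{eq:sys} on $t\geq\delta$. So, for small $\epsilon>0$, $(a',\epsilon)$
undershoots and $(a'',\epsilon)$ overshoots. Since an interval is connected,
there is an $a$ strictly between $a'$ and $a''$ such that $(a,\epsilon)$ does
neither.

On the trajectory of this pair we have, for $t\geq\delta$,
\begin{equation*}
  0<\varphi(\delta)\leq\varphi\leq\tfrac\pi2,\qquad
  0<\epsilon\delta\leq\theta_\epsilon\leq\tfrac\pi2 .
\end{equation*}
Hence $|\varphi-\theta_\epsilon|$ stays away from $\frac\pi2$, and $\log h$ is
bounded by the first equation in \eqref{eq:sys}. The trajectory thus remains in
a compact part of the region \eqref{eq:region}, and exists up to $t=\frac\pi2$.
As it does not undershoot, $\varphi(\frac\pi2)=\frac\pi2$.

Now regard $h$ and $\varphi$ as functions of $\theta=\theta_\epsilon(t)$, and
extend them by
\begin{equation*}
  h(\pi-\theta)=h(\theta),\qquad \varphi(\pi-\theta)=\pi-\varphi(\theta).
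\end{equation*}
This reflection preserves \eqref{eq:region} and \eqref{eq:ode}. The extended
pair is continuous at $\theta=\frac\pi2$ and solves a smooth first order system
on both sides, so it is a smooth solution on $(0,\pi)$. By Lemma \ref{lem:ode},
$H(x)=h(\theta)$ satisfies \eqref{eq:main} and $\nabla^2H+HI>0$ away from the
poles. Near $\theta=0$, the function $h$ is even and analytic in
$\theta=\epsilon t$, so $H$ is smooth at the poles, with $H(e_n)=a$. By
continuity, \eqref{eq:main} holds there too. Since $f_\epsilon>0$, the matrix
$\nabla^2H+HI$ is non-singular at the poles, and so remains positive definite.
\end{proof}

It remains to start the trajectories. This is the usual Picard iteration for
radial solutions. We run it on holomorphic functions, which gives smoothness at
the pole at the same time.

\begin{proof}[Proof of Lemma \ref{lem:pole}]
For small $t$ we have $\theta_\epsilon=\epsilon t$ and $b=b(0)$. Put $h=ae^w$
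and $\lambda=\bigl((b(0)+\epsilon)a^{-\sigma}\bigr)^{1/(n-1)}$. Then
\eqref{eq:sys} reads
\begin{equation}\label{eq:local}
  \dot w=\epsilon\tan(\varphi-\epsilon t),\qquad
  \frac{\mathrm{d}}{\mathrm{d}t}\,\varphi^{n-1}
  =(n-1)\lambda^{n-1}t^{n-2}\,G(t,w,\varphi),
\end{equation}
where
\begin{equation*}
  G(t,w,\varphi):=e^{-\sigma w}\cos^q(\varphi-\epsilon t)
  \Bigl(\frac{\varphi}{\sin\varphi}\cdot\frac{\sin t}{t}\Bigr)^{n-2}.
\end{equation*}
Choose $\eta\in(0,\frac12)$ so that, for all $\epsilon\in[0,1]$, the function
$G$ is holomorphic near the polydisc $|t|,|w|,|\varphi|\leq\eta$ in
$\mathbb{C}^3$ and $|G-1|\leq\frac12$ on it.

For $0<r\leq\eta$, let $X$ be the set of pairs $(w,\varphi)$ of holomorphic
functions on the disc $|t|<r$ that are bounded by $\eta$ and real on the real
axis, with $w$ even and $\varphi$ odd. It is complete in the supremum norm.
Consider the map $(w,\varphi)\mapsto(\hat w,\hat\varphi)$ given by
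\begin{align*}
  \hat w(t)&=\epsilon t\int_0^1\tan\bigl(\varphi(st)-\epsilon st\bigr)\dd s,\\
  \hat\varphi(t)&=\lambda t\,\Bigl(\int_0^1
    G\bigl(st,w(st),\varphi(st)\bigr)\,(n-1)s^{n-2}\dd s\Bigr)^{\frac1{n-1}} .
\end{align*}
The last integral is an average of values of $G$. It therefore lies in the disc
$|z-1|\leq\frac12$, where the principal root is holomorphic and Lipschitz. The
map preserves reality, and it preserves parity because
$G(-t,w,-\varphi)=G(t,w,\varphi)$. Owing to the factor $t$ in both formulas,
$|\hat w|$, $|\hat\varphi|$ and the Lipschitz constant of the map are at most
$Cr$, where $C$ is independent of $r$ and of $(a,\epsilon)\in A\times[0,1]$.

For small $r$ the map is thus a uniform contraction of $X$. It is continuous in
$(a,\epsilon)$, and hence so is its fixed point. The fixed point solves
\eqref{eq:local}, with $w(0)=0$ and $0<\varphi(t)\leq\eta$ for $0<t<r$. Take
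$\delta=r/2$.
\end{proof}

\section{The non-uniqueness of solutions}\label{s4}

Assume now that $p<0$ and $\sigma>1$. For $0<\alpha<\frac\pi2$, define
\begin{equation*}
  P(\alpha):=\int_0^\alpha\frac{\sin^{n-2}\psi}{\cos^q\psi}\dd\psi,\qquad
  Q(\alpha):=\int_\alpha^{\pi/2}
    \frac{\sin^{n-2}\psi}{\cos^q(\psi-\frac\pi4)}\dd\psi,
\end{equation*}
and
\begin{equation*}
  M(\alpha):=\Bigl(\frac{\cos(\alpha-\frac\pi4)}{\cos\alpha}\Bigr)^{\sigma}
  \frac{Q(\alpha)}{P(\alpha)} .
\end{equation*}
This is the ratio attached to the body \eqref{eq:cones} in the introduction,
although we shall not need that interpretation.

\begin{lemma}\label{lem:M}
$M(\alpha)\to\infty$ as $\alpha\to0$ and as $\alpha\to\frac\pi2$.
\end{lemma}

\begin{proof}
As $\alpha\to0$, we have $P(\alpha)\to0$, and the other factors have positive
limits. As $\alpha\to\frac\pi2$, we have $Q(\alpha)/\cos\alpha\to2^{q/2}$, so
$M(\alpha)\sim2^{p/2}(\cos\alpha)^{1-\sigma}/P(\alpha)$. Since $\sigma>1$,
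$(\cos\alpha)^{1-\sigma}\to\infty$. L'H\^opital's rule and $p<0$ then give
\begin{equation*}
  \lim_{\alpha\to\pi/2}\frac{P(\alpha)}{(\cos\alpha)^{1-\sigma}}
  =\lim_{\alpha\to\pi/2}\frac{(\sin\alpha)^{n-3}(\cos\alpha)^{-p}}{\sigma-1}
  =0. \qedhere
\end{equation*}
\end{proof}

By Lemma \ref{lem:M}, we can fix a number $m$ and angles
$0<\alpha_1<\alpha_2<\alpha_3<\frac\pi2$ with
\begin{equation}\label{eq:m}
  M(\alpha_1)>m,\qquad M(\alpha_2)<m,\qquad M(\alpha_3)>m .
\end{equation}
Put $a_i=P(\alpha_i)^{-1/\sigma}$, so that $a_1>a_2>a_3$, and let
$A=[a_3,a_1]$. Divide $[0,\frac\pi2]$ into the four intervals
$I_k=[\frac{(k-1)\pi}8,\frac{k\pi}8]$, $k=1,\dots,4$. Choose $\Theta$ and $b$
as in \S\ref{s3}, with the additional properties
\begin{gather*}
  \Theta=0\ \text{ on } I_1,\qquad
  \Theta=\tfrac\pi4\ \text{ on } I_3,\qquad
  b=0\ \text{ on } I_2\cup I_4,\\
  \int_{I_1}b(t)\sin^{n-2}t\dd t=1,\qquad
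  \int_{I_3}b(t)\sin^{n-2}t\dd t=m .
\end{gather*}

\begin{lemma}\label{lem:zero}
The pairs $(a_1,0)$ and $(a_3,0)$ undershoot, and $(a_2,0)$ overshoots.
\end{lemma}

\begin{proof}
Let $\epsilon=0$ and $(a,\alpha)=(a_i,\alpha_i)$. On each $I_k$, either
$\dot\Theta$ or $b$ vanishes, so \eqref{eq:sys} can be integrated explicitly.

On $I_1$ we have $h=a$. Since $a^{-\sigma}=P(\alpha)$, the second equation
gives
\begin{equation*}
  P(\varphi(t))=P(\alpha)\int_0^tb(s)\sin^{n-2}s\dd s .
\end{equation*}
So $\varphi$ rises from $0$ to $\alpha$.

On $I_2$ we have $\varphi=\alpha$, and $h/\cos(\alpha-\Theta)$ is constant by
the first equation. So $h$ ends at the value
$h_*=a\cos(\alpha-\frac\pi4)/\cos\alpha$.

On $I_3$ we have $h=h_*$, and
\begin{equation*}
  h_*^\sigma\int_\alpha^{\varphi(t)}
  \frac{\sin^{n-2}\psi}{\cos^q(\psi-\frac\pi4)}\dd\psi
  =\int_{\pi/4}^tb(s)\sin^{n-2}s\dd s .
\end{equation*}
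The right side rises from $0$ to $m$ as $t$ crosses $I_3$. The left side is
strictly increasing in $\varphi\in[\alpha,\frac{3\pi}4)$, and its value at
$\varphi=\frac\pi2$ is $h_*^\sigma Q(\alpha)=M(\alpha)$. If $M(\alpha)<m$, then
$\varphi$ passes $\frac\pi2$ and the pair overshoots.

If $M(\alpha)>m$, then $\varphi$ ends $I_3$ at a value in $(0,\frac\pi2)$. On
$I_4$ it keeps this value, and $h/\cos(\varphi-\Theta)$ is constant. So the
trajectory reaches $t=\frac\pi2$ and the pair undershoots. The lemma now
follows from \eqref{eq:m}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Lemma \ref{lem:zero}, we may apply Lemma \ref{lem:shoot} with
$(a',a'')=(a_1,a_2)$ and with $(a',a'')=(a_3,a_2)$. For one and the same small
$\epsilon>0$, we obtain solutions $H_1$ and $H_2$ of \eqref{eq:main} with
$f=f_\epsilon$. They have all the stated properties, and they are different
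because
\begin{equation*}
  H_2(e_n)<a_2<H_1(e_n). \qedhere
\end{equation*}
\end{proof}

\end{document}
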